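\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title[Complements in the presence of loops]{Complements of almost complete higher cluster tilting objects in the presence of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

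\begin{abstract}
We determine the period of the iterated mutations of a complement of any almost complete $m$-cluster tilting object in an $(m+1)$-Calabi-Yau triangulated category. For a completed deformed preprojective dg algebra, we count all the complements at each vertex with at most one loop, which extends Guo's theorem for vertices without loops. We then disprove two conjectures. For every $m\geq 2$, we give an $m$-rigid dg algebra with a liftable almost complete $m$-cluster tilting object having infinitely many complements, where Guo conjectured $m+1$. For every $m\geq 4$, we construct an $m$-cluster tilting object which is not the image of any silting object, contrary to a conjecture of Hanihara and Iyama.
\end{abstract}

\maketitle

\section{Introduction}

The exchange of a cluster variable corresponds, in the cluster category of an acyclic quiver, to the fact that an almost complete cluster tilting object can be completed in two ways \cite{BMRRT}. In the $m$-cluster category of such a quiver there are $m+1$ ways, as was shown by Wr\aa lsen \cite{Wr} and by Zhou and Zhu \cite{ZZ}. Iyama and Yoshino \cite{IYo} developed mutation in general triangulated categories, and obtained the same number under a condition on AR angles which expresses the absence of loops.

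By work of Amiot \cite{Am} and Guo \cite{G1}, a homologically smooth $(m+2)$-Calabi-Yau dg algebra $A$ with $H^{>0}A=0$ and $\dim H^0A<\infty$ has a generalized $m$-cluster category $\C_A=\per A/\D_{fd}(A)$. The basic examples are the completed deformed preprojective dg algebras $\Pi=\widehat{\Pi}(Q,m+2,W)$ of Van den Bergh \cite{VdB}. Guo proved that if $Q$ has no loop at a vertex $i$, then the mutations of $e_i\Pi$ in $\C_\Pi$ have period $m+1$ and exhaust the complements of $\Pi/e_i\Pi$ \cite[Theorems 5.2 and 6.3]{G2}. She showed by examples that loops can produce infinitely many complements. She conjectured that for $m$-rigid $\Pi$, a condition on Hochschild homology, every liftable almost complete $m$-cluster tilting object has exactly $m+1$ complements \cite[Conjecture 7.10]{G2}.

The complements in \cite{G2} come from the silting mutations of Aihara and Iyama \cite{AI}. This raises the question whether silting objects account for all $m$-cluster tilting objects. They do when $m=1$ and for acyclic quivers (see \cite{G2, IYa}). Iyama and Yang \cite{IYa} asked whether there is always a silting lift in the fundamental domain. Hanihara and Iyama \cite{HI} showed that there is not, and conjectured that a silting lift always exists somewhere in $\per A$ \cite[Conjecture 1.15]{HI}. They verified this for polynomial dg algebras in at most two variables.

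Our aim is to describe what happens when loops are allowed. We show that mutation always produces exactly $m+1+\delta$ complements, where $\delta\in\mathbb{N}\cup\{\infty\}$ locates the first gap of length $\lfloor m/2\rfloor$ in certain negative extension groups. For $m\geq2$ and a vertex with exactly one loop, of degree $-e$, we show that the total number of complements is $3m/2+1$, $2(m-e)$ or infinite, and we read off from $(Q,W)$ which case occurs. We also show that Guo's conjecture fails for every $m\geq2$, and that the conjecture of Hanihara and Iyama fails for every $m\geq4$. We do not settle the latter for $m=2,3$.

The plan is the following. The period is computed in Section 2 (Theorem \ref{period}), with no assumption of liftability or of a dg model. In Section 3 we reduce to quivers with one vertex and count the complements when there is at most one loop (Theorem \ref{oneloop}). Section 4 recalls how graded symmetric algebras give rise to generalized $m$-cluster categories. In Section 5 we use this to disprove Guo's conjecture (Theorem \ref{rigid}). In Section 6 we construct autoequivalences of these categories. They are graded versions of the spherical stable twists of Dugas \cite{Du2}, which Li and Liu \cite{LL} extended to non-local algebras. Dugas also observed that such stable equivalences can give simple-minded systems with no lift to the derived category \cite{Du1}. In Section 7 we carry this phenomenon over to cluster tilting objects (Theorem \ref{nonlift}).

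\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero, $D$ is the $k$-dual and $m$ is a positive integer. Modules are right modules, and paths are composed from left to right. An object $X$ is \emph{$m$-rigid} if $\Hom(X,\Sigma^iX)=0$ for $1\leq i\leq m$. An object $T$ is \emph{$m$-cluster tilting} if $\add T$ consists exactly of the objects $X$ with $\Hom(T,\Sigma^iX)=0$ for $1\leq i\leq m$; this is called $(m+1)$-cluster tilting in \cite{HI, IYa, IYo}. A \emph{complement} of $Y$ is an indecomposable $X\notin\add Y$ such that $X\oplus Y$ is $m$-cluster tilting, and $Y$ is \emph{almost complete} if it has a complement. Complements are counted up to isomorphism.

\section{Periodicity of iterated mutations}

Let $\C$ be a Hom-finite Krull-Schmidt $(m+1)$-Calabi-Yau triangulated category. Let $Y$ be an almost complete $m$-cluster tilting object and $X_0$ a complement. The \emph{iterated mutations} $X_j$, $j\in\mathbb{Z}$, are defined by triangles
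\[
X_j\longrightarrow Y_j\longrightarrow X_{j+1}\longrightarrow\Sigma X_j
\]
whose first two maps are minimal left and right $(\add Y)$-approximations. Set
\[
\U=\{X\in\C \mid \Hom(Y,\Sigma^iX)=0 \text{ for } 1\leq i\leq m\}/[\add Y].
\]
By \cite[Theorems 4.2, 4.7 and 4.9]{IYo}, this \emph{reduction} is an $(m+1)$-Calabi-Yau triangulated category whose suspension takes $X_j$ to $X_{j+1}$, and the complements of $Y$ correspond bijectively to the indecomposable $m$-cluster tilting objects of $\U$.

In the rest of this section we work in $\U$. We write $\Sigma$ for its suspension and $T$ for the image of $X_0$, and we put
\[
h^i(X)=\Hom_{\U}(T,\Sigma^iX),\qquad \T_{[a,b]}=\add\Sigma^aT*\add\Sigma^{a+1}T*\cdots*\add\Sigma^bT .
\]
The subcategory $\T_{[a,b]}$ is closed under direct summands if $b-a\leq m$, and equals $\U$ if $b-a=m$ \cite[Proposition 2.1 and Theorem 3.1]{IYo}. The next lemma adapts the comparison of the two extreme terms of a complex used for silting objects in \cite[Lemma 2.25]{AI}.

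\begin{lem}\label{gap}
Let $X$ be an indecomposable $m$-rigid object of $\U$ with $h^i(X)=0$ for $1\leq i\leq\lfloor m/2\rfloor$. Then $X\simeq\Sigma^sT$ for some $0\leq s\leq\lceil m/2\rceil$.
\end{lem}

\begin{proof}
Put $g=\lfloor m/2\rfloor$. The object $X$ lies in $\T_{[-g,-1]}*\T_{[0,m-g]}$ and receives no nonzero morphism from $\T_{[-g,-1]}$. Hence it lies in $\T_{[0,m-g]}$. Choose a minimal subinterval $[s,s+\ell]$ with $X\in\T_{[s,s+\ell]}$. We have to show that $\ell=0$. Suppose that $\ell\geq1$, and shift $X$ so that $s=0$. There are triangles
\[
\Sigma^{-1}X''\xrightarrow{\kappa}T_0\xrightarrow{\iota}X\longrightarrow X'',\qquad
\Sigma^{-\ell}X\xrightarrow{\rho}T_\ell\xrightarrow{\gamma}X'\longrightarrow\Sigma^{1-\ell}X
\]
with $T_0,T_\ell\in\add T$, $X''\in\T_{[1,\ell]}$ and $X'\in\T_{[1-\ell,0]}$. After removing trivial summands, we may assume that $\kappa$ and $\gamma$ lie in the radical of $\U$. The objects $T_0$ and $T_\ell$ are nonzero by minimality. Since $T$ is indecomposable, there is a morphism $f:T_\ell\to T_0$ outside the radical.

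As $X$ is $m$-rigid, we have $\iota f\rho=0$. Thus $\iota f=\varphi\gamma$ for some $\varphi:X'\to X$. The inequality $2\ell-1\leq m$ gives $\Hom(X',X'')=0$, so that $\varphi=\iota\varphi'$ for some $\varphi'$. Then $f-\varphi'\gamma$ factors through $\kappa$. Hence $f$ lies in the radical, a contradiction.
\end{proof}

\begin{defn}
We denote by $\delta$ the least nonnegative integer such that
\[
h^{-j}(T)=0\quad\text{for}\quad \delta<j\leq\delta+\lfloor m/2\rfloor ,
\]
and we put $\delta=\infty$ if there is no such integer. In terms of $\C$, the vanishing of $h^{-j}(T)$ means that every morphism $X_j\to X_0$ factors through $\add Y$.
\end{defn}

\begin{thm}\label{period}
If $\delta$ is finite, then $X_i\simeq X_j$ if and only if $i\equiv j \pmod{m+1+\delta}$. If $\delta=\infty$, the complements $X_j$ are pairwise non-isomorphic.
\end{thm}

\begin{proof}
Let $p\leq\infty$ be the period of $T$ under $\Sigma$. We must show that $p=m+1+\delta$.

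Suppose that $p$ is finite. Since $T$ is $m$-rigid, we have $p\geq m+1$ and $h^{-j}(T)=0$ for $p-m\leq j\leq p-1$. Hence $\delta\leq p-m-1$.

Suppose that $\delta$ is finite, and put $g=\lfloor m/2\rfloor$. Lemma \ref{gap} applies to $\Sigma^{-\delta-g-1}T$, which is therefore isomorphic to $\Sigma^sT$ with $0\leq s\leq m-g$. Hence $p\leq s+\delta+g+1\leq m+1+\delta$.
\end{proof}

\section{Complements at vertices with at most one loop}

We recall the setting of \cite[Section 4]{G2}. Let $Q$ be a finite graded quiver concentrated in degrees $[-m/2,0]$. A loop is \emph{special} if its degree is odd and equal to $-m/2$. We put $a^*=a$ for a special loop $a$. For every other arrow $a$ we add an opposite arrow $a^*$ of degree $-m-|a|$. Let $W$ be a superpotential of degree $1-m$ in these arrows, with terms of length at least $3$ and with $\{W,W\}=0$ for the necklace bracket. We also add a loop $t_i$ of degree $-m-1$ at each vertex $i$. The \emph{good completed deformed preprojective dg algebra} $\Pi=\widehat{\Pi}(Q,m+2,W)$ is the completed path algebra of the resulting quiver, with
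\[
da=\pm\frac{\partial W}{\partial a^*},\qquad da^*=\pm\frac{\partial W}{\partial a},\qquad dt_i=e_i\Big(\sum_{a\in Q_1}[a,a^*]\Big)e_i .
\]

Assume that $H^0\Pi$ is finite dimensional. Then $\per\Pi$ and $\C_\Pi=\per\Pi/\D_{fd}(\Pi)$ are Hom-finite and Krull-Schmidt, and $\C_\Pi$ is $(m+1)$-Calabi-Yau. Let $\pi$ be the quotient functor. If $Z$ is a silting object, for instance $\Pi$, then $\pi Z$ is $m$-cluster tilting and
\begin{equation}\label{trunc}
\Hom_{\per\Pi}(Z,\Sigma^jZ)\xrightarrow{\ \sim\ }\Hom_{\C_\Pi}(\pi Z,\Sigma^j\pi Z)\qquad (j\leq0).
\end{equation}
For these facts see \cite[2.4, 3.1--3.3 and 5.1]{G2}. An almost complete object is \emph{liftable} if it is obtained from a basic silting object by deleting an indecomposable summand and applying $\pi$.

Fix a vertex $i$. Put $f=1-e_i$, $M=f\Pi$, $Y=\pi M$ and $X_0=\pi(e_i\Pi)$. Let $I$ be the closed ideal generated by $f$. Then
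\[
B=\Pi/I=\widehat{\Pi}(Q^{(i)},m+2,W^{(i)}),
\]
where $Q^{(i)}$ consists of the vertex $i$ with its loops, and $W^{(i)}$ is the sum of the terms of $W$ which visit no other vertex. The algebra $H^0B$ is local and finite dimensional. The following is a version of Keller's deletion of vertices \cite[Section 7]{Ke11}.

\begin{prop}\label{reduce}
The reduction $\U$ of $\C_\Pi$ at $Y$ is triangle equivalent to $\C_B$, and $T$ corresponds to $B$. In particular, $h^{-j}(T)\simeq H^{-j}B$ for $j\geq0$.
\end{prop}

\begin{proof}
Put $J=\Pi f\Lotimes_{f\Pi f}f\Pi$ and let $V$ be the cone of the multiplication $J\to I$. We first show that $V$ is acyclic. Let $S$ be the simple left module at $i$. It has as a cofibrant resolution the cone of $\bigoplus_\rho\Pi\rho\to\Pi e_i$, where $\rho$ runs through the arrows ending at $i$. The map $\bigoplus_\rho I\rho\to Ie_i$ is bijective, so that $I\Lotimes_\Pi S=0$. Since $fS=0$, we obtain $V\Lotimes_\Pi S=0$. Moreover, the homology of $V$ is bounded above and $Vf$ is acyclic. If $V$ were not acyclic, its top homology would be a nonzero $H^0B$-module $H$ with $H\otimes_{H^0B}S=0$. This is impossible, because the radical of $H^0B$ is nilpotent.

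Thus $B$ is the cone of $J\to\Pi$, and $-\Lotimes_\Pi B$ identifies $\D(B)$ with the quotient of $\D(\Pi)$ by the localizing subcategory generated by $M$. By \cite{Ne}, the induced functor $\per\Pi/\thick M\to\per B$ is fully faithful. It is dense, since each object of $\per B$ is an iterated extension of shifts of $B$. It takes $\D_{fd}(\Pi)\cap(\thick M)^\perp$ onto $\D_{fd}(B)$. Finally, by \cite[Section 5]{IYa}, the category $\U$ is the quotient of $\per\Pi/\thick M$ by $\D_{fd}(\Pi)\cap(\thick M)^\perp$. The last assertion is \eqref{trunc} for $B$.
\end{proof}

So the integer $\delta$ of Theorem \ref{period} can be read from $H^*B$. This gives a partial converse of Guo's theorem.

\begin{cor}
If $Q$ has loops at $i$ and none of them has degree zero, then $Y$ has more than $m+1$ complements.
\end{cor}

\begin{proof}
A loop at $i$ of maximal degree $-e$ gives a nonzero class in $H^{-e}B$, and $1\leq e\leq m/2$. Hence $\delta>0$.
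\end{proof}

For $m=1$ there are always two complements \cite[Theorem 5.3]{IYo}. For larger $m$ we have the following count, whose part a) is \cite[Theorem 6.3]{G2}.

\begin{thm}\label{oneloop}
Let $m\geq2$ and let $\Pi=\widehat{\Pi}(Q,m+2,W)$ be good with $H^0\Pi$ finite dimensional. Suppose that $Q$ has at most one loop at the vertex $i$. Then the number of complements of $\Pi/e_i\Pi$ in $\C_\Pi$ is
\begin{itemize}
\item[a)] $m+1$, if there is no loop;
\item[b)] $3m/2+1$, if the loop is special;
\item[c)] $2(m-e)$, if the loop is not special, has degree $-e$, and $W^{(i)}\neq0$;
\item[d)] infinite, if the loop is not special and $W^{(i)}=0$.
\end{itemize}
In the first three cases, all complements are iterated mutations of $e_i\Pi$.
\end{thm}

\begin{proof}
By Proposition \ref{reduce}, we have to count the indecomposable $m$-cluster tilting objects of $\C_B$. We write $t=t_i$. In case a), we have $B=k[t]$ and $\C_B=\per k[t^{\pm1}]$. The indecomposable objects are the $m+1$ shifts of $T$.

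Suppose now that there is a loop $a$, of degree $-e$. We have $e\geq1$, since otherwise $B^{-1}=0$ and $H^0B=k[[a]]$. Thus $\End(T)=k$. A path of length at least $3$ in $B$ which contains $a^*$ has degree less than $-m$. Therefore $W^{(i)}=0$ if $a$ is special, and $W^{(i)}$ is a scalar multiple of a power of $a$ otherwise. In both cases $da=0$. So $a$ defines a morphism $\Sigma^eT\to T$, and it acts on $h^*(X)$ for each object $X$. For $j\geq1$, put $C_j=B/a^jB$. We have a triangle
\begin{equation}\label{Cj}
\Sigma^{je}T\xrightarrow{a^j}T\xrightarrow{\iota}C_j\longrightarrow\Sigma^{je+1}T .
\end{equation}

\smallskip
Step 1. \emph{Case d).} Sending $a^*$ and $t$ to zero defines a dg algebra morphism $B\to k[a]$. Hence $H^{-re}B\neq0$ for all $r\geq0$. Since $e\leq\lfloor m/2\rfloor$, we have $\delta=\infty$, and Theorem \ref{period} applies.

\smallskip
Step 2. \emph{Case b).} Here $m=2e$, $B=k\langle a,t\rangle$ and $dt=2a^2$. The homology of $B$ in degrees $[-m,0]$ has basis $1,a$. Thus $\delta=e$, and $T$ has period $m+1+e$.

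The kernel of $C_1\to k$ is $tB\simeq\Sigma^{m+1}B$. Hence $C_1\simeq\Sigma^{m+1}T\simeq\Sigma^{-e}T$ in $\C_B$. Under this isomorphism $\iota$ becomes a nonzero element of $h^{-e}(T)=ka$. So the triangle \eqref{Cj} shows that the kernel and the image of $a$ on $h^*(X)$ coincide for every $X$.

Let $X$ be indecomposable. After shifting $X$, we can therefore find $\xi:T\to X$ with $\xi a\neq0$. By Serre duality there is a morphism $g:X\to\Sigma^{m+1+e}T\simeq T$ with $g\xi a\neq0$. Then $g\xi$ is invertible, and $X\simeq T$.

\smallskip
Step 3. \emph{The period in case c).} Here $da^*=ca^n$, where $c\neq0$, $n\geq2$ and $(n+1)e=m-1$. Put $q=m-e=ne+1$. We claim that
\begin{equation}\label{Cper}
C_j\simeq\Sigma^qC_j\quad\text{in }\C_B\qquad(1\leq j\leq n).
\end{equation}
The dg module $C_j$ maps onto the finite dimensional dg module $k[a]/(a^j)$ with kernel
\[
N=\bigoplus_{0\leq r<j}(a^ra^*B\oplus a^rtB).
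\]
In $N$ we have $d(a^ra^*)=0$ and $d(a^rt)=\pm a^{r+1}a^*\pm a^ra^*a$. The elements $a^rt$ and $d(a^rt)$ with $r<j-1$ generate a contractible submodule. The quotient is freely generated by $a^*$ and $a^{j-1}t$, with $d(a^{j-1}t)=\pm a^*a^j$. Hence $N$ is quasi-isomorphic to $\Sigma^qC_j$, which proves the claim.

Since $a^n$ is a boundary, we have $C_n\simeq T\oplus\Sigma^qT$. By \eqref{Cper} and the Krull-Schmidt property, $T\simeq\Sigma^{2q}T$. The period of $T$ is at least $m+1>q$, so it equals $2q$.

\smallskip
Step 4. \emph{In case c), each indecomposable $m$-rigid object $X$ is a shift of $T$.} Let $j$ be minimal such that $a^j$ annihilates $h^*(X)$. Then $1\leq j\leq n$. After shifting $X$, choose $\xi:T\to X$ with $\xi a^{j-1}\neq0$. Serre duality gives a morphism
\[
g:X\longrightarrow\Sigma^{(j-1)e+m+1}T=\Sigma^{q+je+1}T
\]
with $g\xi\neq0$. It also shows that $a^j$ annihilates all morphisms from $X$ to shifts of $T$. By \eqref{Cj}, we can write $\xi=\xi'\iota$, and $g$ factors through a morphism $g':X\to\Sigma^qC_j$. Using \eqref{Cper}, we view $g'\xi'$ as an endomorphism of $C_j$. It satisfies $g'\xi'\iota\neq0$.

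Since $1\leq je+1\leq m$, the space $h^0(C_j)$ is spanned by $\iota$. Therefore $g'\xi'$ is not nilpotent. Hence $\xi'g'$ is invertible in the local algebra $\End(X)$, and $X$ is a direct summand of $C_j$. It is a proper summand, because $C_j$ is not $m$-rigid by \eqref{Cper}. Write $C_j=X\oplus X'$. As $\dim h^0(C_j)\leq1$, one of the two components of $\iota$ vanishes. The corresponding summand of $C_j$ splits off from the indecomposable cone $\Sigma^{je+1}T$ of $\iota$, and so is isomorphic to it. The other summand is then isomorphic to $T$. Thus $X$ is a shift of $T$.
\end{proof}

\begin{rem}
Case c) first occurs for $m=4$, $|a|=-1$ and $W=a^3$, where there are six complements. In case d), the dg algebra $B$ is quasi-isomorphic to a polynomial dg algebra in two variables, and all its $m$-cluster tilting objects are determined in \cite[Example 1.10]{HI}. By \cite[Theorem 7.4]{G2}, any liftable almost complete object has the form $\Pi'/e_j\Pi'$ for another good algebra $\Pi'$. So the results of this section apply to it as well.
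\end{rem}

\section{Koszul duals of graded symmetric algebras}

\begin{defn}
A finite dimensional graded algebra $E=E^0\oplus\cdots\oplus E^{m+2}$ is \emph{$(m+2)$-symmetric} if $l=E^0$ is a product of copies of $k$, and there is a linear form $\theta$ supported on $E^{m+2}$ such that the pairing $\theta(uv)$ is non-degenerate and $\theta(uv)=(-1)^{|u||v|}\theta(vu)$.
\end{defn}

For example, let $\Lambda$ be a finite dimensional graded algebra concentrated in degrees $[0,m+1]$ with $\Lambda^0=l$. Then the trivial extension $\Lambda\ltimes\Sigma^{-m-2}D\Lambda$ is $(m+2)$-symmetric.

We regard $E$ as a dg algebra with zero differential. Let $\D_E$ be the thick subcategory of $\D(E)$ generated by $l$. It contains all finite dimensional dg modules, and hence $\per E$. Let
\[
\Pi(E)=\widehat{T}_l(\Sigma^{-1}DE^{>0})
\]
be the dual of the bar construction. Each basis element $u$ of $e_iE^pe_j$, $p>0$, gives an arrow $[u]$ of degree $1-p$ from $j$ to $i$, and the differential is dual to the multiplication. The following is a known form of Koszul duality; see \cite{VdB}, and \cite{To} for a general version of the last assertion.

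\begin{prop}\label{koszul}
Let $E$ be $(m+2)$-symmetric. Then $\Pi=\Pi(E)$ is a good completed deformed preprojective dg algebra. If $H^0\Pi$ is finite dimensional, there is a triangle equivalence $\D_E\to\per\Pi$ which takes $l$ to $\Pi$ and the modules $e_iE$ to shifts of the simple modules. It induces an equivalence $\D_E/\per E\simeq\C_\Pi$.
\end{prop}

\begin{proof}
The component $E^{m+2}\simeq Dl$ gives the loops $t_i$. A basis of $E^1\oplus\cdots\oplus E^{m+1}$ adapted to the pairing gives the arrows $a$ and $a^*$, and we put into $Q$ one arrow of degree at least $-m/2$ from each pair. The superpotential is the cubic tensor defined by $\theta(uvw)$, as in \cite{VdB}.

The bar resolution shows that $\RHom_E(l,l)\simeq\Pi$. By \cite{Ke94}, the functor $\RHom_E(l,-)$ is an equivalence from $\D_E$ to $\per\Pi$. It takes $e_iE\simeq\Sigma^{-m-2}D(Ee_i)$ to a shift of the simple module at $i$. The simple modules generate $\D_{fd}(\Pi)$ as a triangulated category.
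\end{proof}

\section{An $m$-rigid algebra with infinitely many complements}

Following \cite[Definition 7.5]{G2}, the dg algebra $\Pi$ is \emph{$m$-rigid} if its pseudo-compact Hochschild homology satisfies $HH_0(\Pi)\simeq l$ and $HH_p(\Pi)=0$ for $1\leq p\leq m-1$. Guo's conjecture holds for $m=1$, since there are then always two complements. It holds for no other value of $m$.

\begin{thm}\label{rigid}
For every $m\geq2$, there is an $m$-rigid good completed deformed preprojective dg algebra $\Pi$ with three vertices and finite dimensional $H^0\Pi$, such that one of the objects $\Pi/e_i\Pi$ has infinitely many complements in $\C_\Pi$.
\end{thm}

\begin{proof}
Consider the arrows
\[
w:0\to1,\qquad x:1\to2,\qquad y:2\to1,
\]
all of degree $1$. Let $\Lambda$ be the quotient of their path algebra by all paths which are not subpaths of $wxy$. Let $E=\Lambda\ltimes\Sigma^{-m-2}D\Lambda$, and let $z:1\to0$ be the element dual to $wxy$. It has degree $m-1$. A basis of $E^1\oplus\cdots\oplus E^{m+1}$ is formed by the twelve paths of length $1$, $2$ or $3$ along the cycle $wxyz$.

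Put $\Pi=\Pi(E^{op})$. Its arrows are the loops $t_i$ and an arrow $[p]$ parallel to each of these twelve paths $p$, with
\[
d[p]=\sum_{p=p'p''}\pm[p'][p''].
\]
From now on $w,x,y,z$ denote the arrows $[w],[x],[y],[z]$ of $\Pi$. We put $r=[xy]$ and $s=[zw]$.

\smallskip
Step 1. \emph{The algebra $H^0\Pi$ is finite dimensional.} The arrows of degree zero are $w,x,y$, together with $z$ when $m=2$. Each path of length $3$ in these arrows contains $xy=\pm dr$ or $zw=\pm ds$, and so is a boundary.

\smallskip
Step 2. \emph{The object $\Pi/e_1\Pi$ has infinitely many complements.} The dg algebra $B$ at the vertex $1$ is freely generated by $r,s,t_1$, with $dr=ds=0$ and $dt_1=\pm rs\pm sr$. It has $k[r]$ as a retract, and $|r|=-1$. Hence $H^{-j}B\neq0$ for all $j\geq0$. We conclude by Proposition \ref{reduce} and Theorem \ref{period}.

\smallskip
Step 3. \emph{The dg algebra $\Pi$ is $m$-rigid.} Since $\Pi$ is a completed tensor algebra and $k$ has characteristic zero, its reduced cyclic homology is
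\[
\overline{HC}_p(\Pi)=H^{-p}(\Pi_{\cyc}),\qquad \Pi_{\cyc}=\Pi\big/\big(l+\overline{[\Pi,\Pi]}\big),
\]
see \cite{VdB}. In view of the exact sequences $\overline{HC}_{p-1}\to\overline{HH}_p\to\overline{HC}_p$, it suffices to show that $\Pi_{\cyc}$ has no homology in degrees $\geq1-m$.

The \emph{weight} of a path of $\Pi$ records how often each of the four letters occurs in it, where $t_i$ counts as $wxyz$. The differential preserves weights, and $\Pi_{\cyc}$ is the product of its weight components. We treat each component separately. The \emph{excess} of the arrow $[p]$ is the length of $p$ minus one, that of $t_i$ is $3$, and excess is additive on paths. A path of excess $\varepsilon$ in which the letter $z$ occurs $\sigma$ times has degree $-\varepsilon-(m-2)\sigma$.

Let $F$ be the dg subalgebra of $e_1\Pi e_1$ generated by $u=xy$, $v=zw$, $r$ and $s$. A closed path at the vertex $1$ factors uniquely into paths which do not meet $1$ in their interior. Therefore $F$ is free on these four elements and $F_{\cyc}$ embeds into $\Pi_{\cyc}$. The generators span a contractible complex, and $F_{\cyc}$ is the sum of the cyclic coinvariants of its positive tensor powers. Hence $F_{\cyc}$ is acyclic.

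If $\sigma=0$, a nontrivial cycle avoids the vertex $0$. It involves only $x,y,r$, and so it lies in $F_{\cyc}$.

If $\sigma\geq1$, a cycle of degree $\geq1-m$ has excess $0$ or $1$. The cycles of excess $0$ lie in $F_{\cyc}$. A cycle of excess $1$ outside $F_{\cyc}$ is, up to rotation, $z[wx]yc$ or $x[yz]wc$, where $c$ is a possibly empty word in $u$ and $v$. Now
\[
d(z[wxy]c)=\pm z[wx]yc\pm vrc,\qquad d(x[yzw]c)=\pm x[yz]wc\pm usc .
\]
Thus every closed element of degree $\geq1-m$ in a weight component is homologous to a closed element of $F_{\cyc}$, and is therefore a boundary.
\end{proof}

\begin{rem}
Guo proved that $m$-rigidity excludes loops with zero differential in degrees $[1-m,0]$, and suggested that it might exclude all loops \cite[Proposition 7.8 and the end of Section 7]{G2}. The loops $r$ and $s$ have nonzero differential in $\Pi$. They only become closed in $B$.
\end{rem}

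\section{Twist functors on generalized $m$-cluster categories}

Let $E$ be $(m+2)$-symmetric with $H^0\Pi(E)$ finite dimensional, and put $\C=\D_E/\per E$. Let $R$ be a graded subalgebra containing $l$. We assume that there is a decomposition of graded $R$-bimodules
\begin{equation}\label{decomp}
E=R\oplus\Omega\oplus P,
\end{equation}
where $\Omega$ is invertible and $P$ is a direct sum of shifts of bimodules $Re_i\otimes_ke_jR$.

Then $E$ is projective over $R$ on each side. The induction functor $F=-\otimes_RE$ and the restriction functor $G$ are exact, and they preserve finite dimensional modules and perfect modules. So they induce an adjoint pair between $\mathcal{S}=\D_R/\per R$ and $\C$, where $\D_R$ is defined like $\D_E$.

Let $K$ be the kernel of the multiplication $E\otimes_RE\to E$. It is projective over $E$ on each side. Hence $\Phi=-\otimes_EK$ induces a triangle endofunctor of $\C$, and we have functorial triangles
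\begin{equation}\label{twisttri}
\Phi X\longrightarrow FGX\longrightarrow X\xrightarrow{\eta_X}\Sigma\Phi X .
\end{equation}
Dugas \cite[Theorem 5.4]{Du2} used the bimodule $K$ to obtain stable autoequivalences of ungraded local symmetric algebras. As he does, we argue with a spanning class in the manner of Bridgeland \cite{Br}.

\begin{prop}\label{twist}
The functor $\Phi$ is an autoequivalence of $\C$, and $G\Phi X\simeq GX\otimes_R\Omega$ in $\mathcal{S}$.
\end{prop}

\begin{proof}
Step 1. \emph{The functor $\Phi$ is bijective on $\Hom(FU,X)$ for all $U\in\mathcal{S}$ and $X\in\C$.} The $R$-bimodule map $\partial:E/R\to K$, $u\mapsto1\otimes u-u\otimes1$, induces isomorphisms
\[
(E/R)\otimes_RE\simeq K\simeq E\otimes_R(E/R).
\]
Restricting $\partial$ to $\Omega$, we get natural monomorphisms
\[
\alpha_U:F(U\otimes_R\Omega)\to\Phi FU,\qquad \beta_X:GX\otimes_R\Omega\to G\Phi X .
\]
Their cokernels $F(U\otimes_RP)$ and $GX\otimes_RP$ are perfect. So $\alpha_U$ is invertible in $\C$ and $\beta_X$ is invertible in $\mathcal{S}$.

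Let $f:FU\to X$ be adjoint to $f':U\to GX$. Then $\Phi(f)\alpha_U$ is adjoint to $\beta_X(f'\otimes\Omega)$. Indeed, by naturality in $X$ it is enough to check this for $f=1_{FU}$, where both maps send $u\otimes\omega$ to $u\otimes\partial\omega$. Thus the map induced by $\Phi$ on $\Hom(FU,X)$ is identified with the map induced by the equivalence $-\otimes_R\Omega$ on $\Hom(U,GX)$.

\smallskip
Step 2. \emph{The functor $\Phi$ is bijective on $\Hom(N,X)$ whenever $GN=0$.} By adjunction, $\Hom(FU,N)=0$ for all $U$. By the Calabi-Yau property, $\Hom(N,FU)=0$ for all $U$ as well. So \eqref{twisttri} shows that $\eta_N$ and $\Hom(N,\eta_X)$ are invertible. The claim follows from the equality $\Sigma\Phi(f)\eta_N=\eta_Xf$.

\smallskip
Step 3. \emph{Conclusion.} The right adjoint $\Psi=\Hom_E(K,-)$ of $\Phi$ is exact and preserves finite dimensional modules. It preserves $\per E$, because $\Psi E\simeq\Sigma^{-m-2}DK$ is injective and hence projective. So it induces a right adjoint on $\C$.

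Let $\mathcal{X}$ be the class formed by the objects $FU$ and the objects $N$ with $GN=0$. It is stable under shifts. An object in $\mathcal{X}^\perp$ is annihilated by $G$, so it lies in $\mathcal{X}$ and is zero. By Steps 1 and 2, the cone of the unit $X\to\Psi\Phi X$ lies in $\mathcal{X}^\perp$. Hence $\Phi$ is fully faithful. The isomorphisms $\alpha_U$ and $\eta_N$ show that the essential image of $\Phi$ contains $\mathcal{X}$. Therefore $\Psi$ has zero kernel, and $\Phi$ is an equivalence.
\end{proof}

\section{Non-liftable $m$-cluster tilting objects}

\begin{thm}\label{nonlift}
For every $m\geq4$, there is a good completed deformed preprojective dg algebra $\Pi$ with finite dimensional $H^0\Pi$, and an $m$-cluster tilting object of $\C_\Pi$ which is not the image of any silting object of $\per\Pi$. Moreover,
\begin{itemize}
\item[1)] for $m\geq5$, we can choose $\Pi$ with one vertex, so that the liftable almost complete object $\Pi/e_1\Pi=0$ has a complement which is not an iterated mutation of $e_1\Pi$;
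\item[2)] for $m\geq6$, we can arrange in addition that $H^0\Pi=k$ and that the complements fall into infinitely many mutation classes.
\end{itemize}
\end{thm}

\begin{proof}
In each case we take $\Pi=\Pi(E)$ for an algebra $E$ with a decomposition \eqref{decomp}. Let $T$ be the image of $l$ in $\C=\D_E/\per E$. By Propositions \ref{koszul} and \ref{twist}, all the objects $\Phi^nT$ are $m$-cluster tilting. We will show that $\Phi T$ has no silting lift.

\smallskip
Step 1. \emph{The algebras for $m\geq5$.} If $m\geq6$, let $A=k\langle x,y,z\rangle$ with $|x|=|y|=2$ and $|z|=m-4$. If $m=5$, let $A=k\langle x,y\rangle$ with $|x|=2$ and $|y|=1$, and put $z=y^2$. In both cases the word $xyxz$ has degree $m+2$. Let $\theta$ be the linear form on $A$ with value $1$ on the cyclic rotations of this word and $0$ on all other words. Then $\theta(uv)=\theta(vu)$, and we set
\[
E=A/\{u\in A\mid\theta(uA)=0\}.
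\]
If $m$ is even, all degrees are even. If $m$ is odd and $|u|+|v|=m+2$, then $|u||v|$ is even. Hence $E$ is $(m+2)$-symmetric. For $m\geq6$ we have $E^1=0$, so that $H^0\Pi=k$. For $m=5$, the only arrow of degree zero is $b=[y]$, and $H^0\Pi=k[b]/(b^2)$.

The algebra $E$ is also graded by the number of occurrences of each generator. A word is nonzero in $E$ if and only if it is a subword of a rotation of $xyxz$. Counting only the generators other than $x$, we obtain four components
\[
E=R\oplus P'\oplus P''\oplus\Omega,
\]
of the same weights as $1$, $y$, $z$ and $yz$. Here $R=k[x]/(x^2)$ and $P'=RyR$. The bimodule $P'$ is free of rank one, because $xyx\neq0$ and $x\otimes x$ spans the socle of $R\otimes R$. Up to shifts, $\theta$ identifies $P''$ with $DP'$, which is again free, and $\Omega$ with $DR\simeq R$. So \eqref{decomp} holds.

Put $h^i(X)=\Hom_{\C}(T,\Sigma^iX)$. The Koszul dual of $R$ is $k[a]$ with $|a|=-1$. Hence the graded endomorphism algebra of $k=GT$ in $\mathcal{S}$ is $k[a^{\pm1}]$. By adjunction and Serre duality,
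\begin{equation}\label{dimone}
\dim h^i(Fk)=1\qquad\text{for all }i\in\mathbb{Z}.
\end{equation}
The words without $x$ span a subalgebra $R'$ which is a retract of $E$. Therefore
\begin{equation}\label{lower}
\dim h^{-j}(T)=\dim H^{-j}\Pi\geq\dim\Hom_{\D(R')}(k,\Sigma^{-j}k)\qquad(j\geq0).
\end{equation}

Finally, $\Pi$ is an indecomposable silting object, so the basic silting objects are its shifts \cite[Theorem 2.26]{AI}. Mutation with respect to the zero object is the shift. Thus, for $m\geq5$, it remains to compare the objects $\Phi^nT$ with the shifts of $T$.

\smallskip
Step 2. \emph{The case $m=5$.} Here $R'=k[y]/(y^3)$. The terms of index $2j$ and $2j+1$ in the minimal resolution of $k$ are generated in degrees $3j$ and $3j+1$. So the right hand side of \eqref{lower} equals $2$. Thus $\dim h^i(T)\geq2$ for $i\leq0$, and by duality also for $i\geq m+1$. The remaining spaces $h^i(T)$ vanish. In particular, no $h^i(T)$ has dimension one.

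If $\Phi T$ were a shift of $T$, we would have $h^i(\Phi T)=h^{i+1}(\Phi T)=0$ for some $i$. Then \eqref{twisttri} would give $h^i(T)\simeq h^i(Fk)$, contradicting \eqref{dimone}.

\smallskip
Step 3. \emph{The case $m\geq6$.} Here $R'=k\langle y,z\rangle/(y,z)^2$. Its Koszul dual is the free algebra on two generators of degrees $-1$ and $5-m$, with zero differential. By \eqref{lower}, $\dim h^{-j}(T)$ grows exponentially with $j$.

Let $n\geq1$. Composing $n$ of the morphisms $\eta$, we get a morphism $\zeta:T\to\Sigma^n\Phi^nT$. By Proposition \ref{twist}, each $G\Phi^sT$ is a shift of $k$. So the cone $C$ of $\zeta$ is an iterated extension of $n$ shifts of $Fk$, and $\dim h^i(C)\leq n$ for all $i$. Suppose that $\Sigma^n\Phi^nT\simeq\Sigma^pT$. Then
\[
|\dim h^{i+p}(T)-\dim h^i(T)|\leq n\qquad\text{for all }i .
\]
Exponential growth forces $p=0$. We can then view $\zeta$ as an element of $\End(T)=k$. Since $GFGT\to GT$ is a split epimorphism, we have $G\eta_T=0$ and hence $G\zeta=0$. As $GT\neq0$, it follows that $\zeta=0$. But then $C\simeq T\oplus\Sigma T$, and the dimensions of the $h^i(C)$ are unbounded. This contradiction shows that the objects $\Phi^nT$, $n\in\mathbb{Z}$, lie in pairwise distinct orbits of $\Sigma$.

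\smallskip
Step 4. \emph{The algebra for $m=4$.} Let $R$ be the algebra with radical square zero given by an arrow $x:1\to2$ of degree $1$ and an arrow $x':2\to1$ of degree $2$. Let $P'$ be the projective graded $R$-bimodule freely generated by two elements $y_1,y_2:2\to1$ of degree $2$ and two elements $y'_1,y'_2:1\to2$ of degree $1$. It has the basis
\[
y_s,\ xy_s,\ y_sx,\ xy_sx,\qquad y'_s,\ x'y'_s,\ y'_sx',\ x'y'_sx'\qquad(s=1,2),
\]
in degrees $2,3,3,4$ and $1,3,3,5$. Put $\Lambda=R\ltimes P'$ and $E=\Lambda\ltimes\Sigma^{-6}D\Lambda$. Then $E$ is $6$-symmetric. The space $E^1=e_1E^1e_2$ has dimension $5$, so $H^0\Pi$ is the path algebra of a quiver with five parallel arrows. Since $R$ is self-injective, the bimodule $DR$ is invertible and $DP'$ is projective. So \eqref{decomp} holds with $\Omega=\Sigma^{-6}DR$.

Write $\chi$ for the Euler characteristic. The matrix with entries $\chi(e_i\Lambda e_j)$ is
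\[
\begin{pmatrix}1&-1\\1&1\end{pmatrix}
+2\begin{pmatrix}-1&1\\1&-1\end{pmatrix}
+2\begin{pmatrix}-1&-1\\-1&-1\end{pmatrix}
=\begin{pmatrix}-3&-1\\1&-3\end{pmatrix}.
\]
Adding its transpose, we get $\chi(e_iEe_j)=-6\delta_{ij}$. Let $L_1,L_2$ be the simple modules. Their classes form a basis of $K_0(\D_E)=\mathbb{Z}^2$, and $[e_iE]=-6[L_i]$. By Proposition \ref{koszul}, the $e_iE$ generate $\per E$ as a triangulated category. Hence the class of an object modulo $6$ depends only on its isomorphism class in $\C$, and
\begin{equation}\label{euler}
\chi(\RHom_E(X,X'))=-\tfrac16\,[X]\cdot[X']\qquad(X\in\per E,\ X'\in\D_E)
\end{equation}
for the standard scalar product. Applying $F$ to the composition series of $e_1R$ and $e_2R$ gives
\[
[FL_1]-[FL_2]=(-6,0),\qquad [FL_1]+[FL_2]=(0,-6).
\]
Thus $[FL_1]=(-3,-3)$ and $[\Phi L_1]=(-4,-3)$.

\smallskip
Step 5. \emph{The case $m=4$.} Suppose that $\Phi T$ is the image of a silting object $Z$ of $\D_E$. By \eqref{trunc} we can write $Z=Z_1\oplus Z_2$ with $Z_i\simeq\Phi L_i$ in $\C$.

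Let $\mathcal{A}$ be the dg category of cofibrant modules in $\D_E$, and let $\overline{\mathcal{A}}$ be its dg quotient by the perfect modules. By \eqref{trunc}, the full dg subcategory of $\mathcal{A}$ on $Z_1,Z_2$ is quasi-equivalent to the truncation $\tau_{\leq0}$ of the full dg subcategory of $\overline{\mathcal{A}}$ on the same objects. The same holds for $L_1,L_2$. The dg functor $-\otimes_EK$ induces a quasi-equivalence of $\overline{\mathcal{A}}$ by Proposition \ref{twist}. It follows that the full dg subcategories of $\mathcal{A}$ on $L_1,L_2$ and on $Z_1,Z_2$ are quasi-equivalent (compare \cite[Proposition 1.13]{HI}). Both pairs generate $\D_E$. So there is a triangle autoequivalence of $\D_E$ which takes $L_i$ to $Z_i$.

This autoequivalence preserves $\per E$, since by Proposition \ref{koszul} this subcategory consists of the objects $X$ such that $\bigoplus_j\Hom(X',\Sigma^jX)$ is finite dimensional for all $X'\in\D_E$. By \eqref{euler}, it acts on $\mathbb{Z}^2$ by an orthogonal matrix. Hence $[Z_1]$ is $(\pm1,0)$ or $(0,\pm1)$. None of these vectors is congruent to $(-4,-3)$ modulo $6$, which is a contradiction.
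\end{proof}

Hanihara and Iyama work with ordinary dg algebras, and we check that the completion plays no role.

\begin{cor}
For every $n\geq6$, there is a homologically smooth bimodule $n$-Calabi-Yau dg algebra $A$, with $H^{>0}A=0$ and $\dim H^0A<\infty$, which is not liftable in the sense of \cite{HI}: some $(n-2)$-cluster tilting object of $\C_A$ is not the image of a silting object.
\end{cor}

\begin{proof}
Put $m=n-2$, take $E$ as in the proof of Theorem \ref{nonlift}, and let $A$ be the uncompleted tensor algebra inside $\Pi=\Pi(E)$. The standard bimodule resolution of $A$ is the twisted tensor product $A\otimes_lDE\otimes_lA$. It is perfect, and $\theta$ identifies its bimodule dual with its shift by $-m-2$. So $A$ is homologically smooth and $(m+2)$-Calabi-Yau.

If $m\neq5$, the arrows of degree zero form no oriented cycle, and $A=\Pi$. If $m=5$, consider the grading by the number of letters. In each degree, $A$ is the sum and $\Pi$ is the product of the same homogeneous components. Since each $H^p\Pi$ is finite dimensional, the inclusion $A\to\Pi$ is a quasi-isomorphism. In both cases Theorem \ref{nonlift} applies to $A$.
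\end{proof}

\begin{rem}
For $m=1$, every cluster tilting object lifts to a silting object \cite[Proposition 3.5]{G2}. We do not know whether this is true for $m=2$ and $m=3$.
\end{rem}

\end{document}
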